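\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tq}{\tilde q}
\newcommand{\tz}{\tilde z}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\DC}{{\rm DC}_{\gamma,\tau}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{\bf Remark}[section]
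\numberwithin{equation}{section}

\begin{document}
\title[Nonlinear Maryland model: a short proof]{A short proof of the existence of Anderson localized states for the nonlinear Maryland model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Maryland model, Anderson localization, KAM iteration, gauge invariance}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu, Shi and Zhang on time quasi-periodic, exponentially localized solutions of $i\pa_tu=Hu+\delta|u|^{2p}u$, where $H$ is the Maryland model on $\Z^d$ with Diophantine frequency and small hopping $\varepsilon$. The proof is a classical KAM iteration in which every step is finite dimensional and only supremum norms are used. It needs no estimate on the eigenvalues of $H$. Consequently the theorem holds for every phase at which $H$ is defined and every $\delta\ne0$, under a smallness condition on $\varepsilon$ that does not involve $\delta$.
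\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and main result}
Let $\alpha\in[0,1]^d$ and $\theta\in[0,1]$. The Maryland model is the operator
\[
(Hu)(x)=\varepsilon\sum_{|y-x|_1=1}u(y)+\cot\pi(\theta+x\cdot\alpha)\,u(x),\qquad x\in\Z^d.
\]
It is defined, and self-adjoint on $\ell^2(\Z^d)$, for $\theta$ in the set
\[
\Theta_\alpha=\{\theta\in[0,1]:\ \theta+x\cdot\alpha\notin\Z\text{ for all }x\in\Z^d\},
\]
whose complement is countable. We take $\alpha\in\DC$ with $\gamma>0$ and $\tau>d$, which means that
\[
\dist(x\cdot\alpha,\Z)\ge\gamma|x|_1^{-\tau}\quad\text{for all }x\in\Z^d\setminus\{0\}.
\]
For small $\varepsilon$ there is an orthonormal basis of real, exponentially decaying eigenfunctions, $H\phi_j=\mu_j\phi_j$, where $\phi_j$ peaks at $j\in\Z^d$ and $\phi_j(j)>0$ (see Lemma \ref{eigen}). Given distinct sites $\beta_1,\dots,\beta_b$, the function $\sum_{k}a_ke^{-i\mu_{\beta_k}t}\phi_{\beta_k}$ solves $i\pa_tu=Hu$. It is quasi-periodic in time and localized in space, and is called an Anderson localized state. The question is whether such states survive in the equation
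\begin{equation}\label{NLS}
i\pa_tu=Hu+\delta|u|^{2p}u,\qquad p\in\{1,2,\dots\}.
\end{equation}

We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the $\ell^2$ norm and the associated operator norm, and $e_1,\dots,e_b$ for the standard basis of $\Z^b$. Put
\[
\langle j\rangle=\min_{k}|j-\beta_k|,\qquad \mcS_0=\{(-e_k,\beta_k)\}_{k=1}^b .
\]
The letter $C$ stands for constants that depend only on $\gamma,\tau,b,d,p$ and may change from line to line. ``Small'' always means small in terms of these five numbers.

\begin{thm}\label{main}
Let $\alpha\in\DC$ and $\rho=\frac1{2000}$. There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,b,d,p)>0$ with the following property. For all $0<\varepsilon\le\varepsilon_*$, $\delta\in\R\setminus\{0\}$, $\theta\in\Theta_\alpha$ and distinct $\beta_1,\dots,\beta_b\in\Z^d$, there is a compact set $\mcR\subset[1,2]^b$ with
\[
\meas([1,2]^b\setminus\mcR)\le\varepsilon^{1/50}
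\]
such that for each $\ba=(a_1,\dots,a_b)\in\mcR$, equation \eqref{NLS} has a solution
\begin{equation}\label{form}
u(t,x)=\sum_{(n,j)\in\Z^b\times\Z^d}\hat u(n,j)e^{in\cdot\omega t}\phi_j(x),\qquad \hat u(-e_k,\beta_k)=a_k\quad(1\le k\le b),
\end{equation}
with
\[
\sum_{(n,j)\notin\mcS_0}|\hat u(n,j)|e^{\rho(|n|+\langle j\rangle)}\le\varepsilon^{5/9},\qquad
|\omega_k-\mu_{\beta_k}-\delta a_k^{2p}|\le C|\delta|\sqrt\varepsilon .
\]
\end{thm}

This contains the main theorem of Liu, Shi and Zhang.

\begin{cor}[{\cite[Theorem 1.1]{LSZ25}}]\label{LSZ}
Let $\alpha\in\DC$, let $\beta_1,\dots,\beta_b$ be distinct with $\max_k|\beta_k|\le B$, and let $0<\delta\le\tilde\delta(\gamma,\tau,b,d,B,p)$. For $0<\varepsilon<\tilde\varepsilon(\delta):=\delta^{1/8}$ and $\theta\in\Theta_\alpha$ there is $\mcR\subset[1,2]^b$ with $\meas([1,2]^b\setminus\mcR)\le e^{-|\log\delta|^{1/2}}$ such that for each $\ba\in\mcR$, equation \eqref{NLS} has a solution \eqref{form} with
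\[
\sum_{(n,j)\notin\mcS_0}|\hat u(n,j)|e^{\rho(|n|+|j|)}\le\sqrt{\varepsilon+\delta},\qquad
\omega=(\mu_{\beta_1},\dots,\mu_{\beta_b})+O(\delta).
\]
\end{cor}

\begin{proof}
For small $\tilde\delta$ we have $\varepsilon\le\varepsilon_*$, $\varepsilon^{1/50}\le\delta^{1/400}\le e^{-|\log\delta|^{1/2}}$ and $e^{\rho B}\varepsilon^{5/9}\le\sqrt\varepsilon$. Apply Theorem \ref{main} and use $|j|\le\langle j\rangle+B$.
\end{proof}

\begin{rmk}
\begin{itemize}
\item[(1)] In \cite{LSZ25} a set of phases of measure up to $|\log\delta|^{-1}$ is discarded, $\delta$ must be small, and $\tilde\varepsilon(\delta)$ is $\delta^{\frac18+}$. Theorem \ref{main} has none of these restrictions. Its exponents are chosen for convenience.
\item[(2)] The only property of $H$ used after Lemma \ref{eigen} is the bound \eqref{loc} on a real orthonormal eigenbasis. The $\mu_j$ may be arbitrary real numbers. For Lipschitz monotone potentials, \cite[Theorem 1.1 and Corollary 1.2]{KPS24} give \eqref{loc} with $\sqrt\varepsilon$ in place of $\varepsilon$. So Theorem \ref{main} holds for these potentials too, with the same substitution.
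\end{itemize}
\end{rmk}

\subsection{Related results}
The linear model was solved explicitly in \cite{GFP82,FP84,Sim85}. For small hopping it was diagonalized by a KAM scheme in \cite{BLS83}; see \cite{KPS24} for general monotone potentials.

Two methods have produced localized quasi-periodic solutions of nonlinear lattice equations. The first is the Craig--Wayne--Bourgain method. Bourgain and Wang \cite{BW08} and Liu and Wang \cite{LW24} applied it to random potentials, and Shi and Wang \cite{SW24} to trigonometric polynomial potentials. The proof of Corollary \ref{LSZ} in \cite{LSZ25} belongs to this line. It rests on separation estimates for the eigenvalues, a large deviation theorem for Green's functions obtained by multi-scale analysis, Cartan's lemma, and semi-algebraic geometry.

The second method is the Hamiltonian KAM iteration, used for lattices by Fr\"ohlich, Spencer and Wayne \cite{FSW86}, P\"oschel \cite{Pos90} and Yuan \cite{Yua02}. The works closest to ours in method are those of Geng and Zhao \cite{GZ13}, on the cubic Maryland model on $\Z$, and of Geng, You and Zhao \cite{GYZ14}, on other quasi-periodic potentials on $\Z$. More recently, Hu and Sun \cite{HS26} treated a disordered Stark model on $\Z$ by KAM, and Cui and Zhao \cite{CZ26} proved long-time stability for the nonlinear Maryland model on $\Z^d$.

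\subsection{Main new ingredients of the proof}
Three choices remove the need for the tools of \cite{LSZ25}.
\begin{itemize}
\item We divide the Hamiltonian by $\delta$. In the eigenbasis it then consists of uncoupled anharmonic oscillators plus a term of size $\varepsilon$, and the numbers $\mu_j/\delta$ are mere constants. Every small divisor with Fourier index $n\neq0$ moves with the amplitudes at a speed bounded from below, whatever these constants are.
\item We never divide by a divisor with $n=0$. By gauge invariance, the only low order terms with $n=0$ are a constant, the actions, and a Hermitian form in the normal variables. We keep the whole Hermitian matrix in the normal form. This is why no condition on $\mu_j$, and hence on $\theta$, appears.
\item When the perturbation has size $\kappa$, we keep only the modes with $\langle j\rangle\le50|\log\kappa|$. Sums over modes then cost only powers of $|\log\kappa|$, so the matrix may be diagonalized by an arbitrary unitary, and no spatial decay has to be propagated. New modes couple weakly because the nonlinearity is local and superlinear. Exponential localization is read off at the end from the speed of convergence.
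\end{itemize}
Each device has antecedents. Amplitudes serve as parameters in \cite{KP96}. Gauge invariance is exploited in \cite{GZ13,GYZ14}, non-diagonal normal forms in \cite{EK10,GYZ14}, and a growing set of active sites in \cite{FSW86,Pos90}. The form of the KAM step, including the use of complex parameter neighborhoods, follows P\"oschel \cite{Pos96,Pos01}. Our contribution is to combine them so that only Cauchy estimates and finite-dimensional linear algebra remain. No result of these papers is used in the proof of Theorem \ref{main}.

\subsection{Structure of the paper}
Section \ref{s2} constructs the eigenbasis and estimates the nonlinearity in it. Section \ref{s3} solves the homological equation. Section \ref{s4} carries out the iteration and proves Theorem \ref{main}.

\section{Eigenfunction estimates of the Schr\"odinger operator}\label{s2}

The first lemma is classical \cite{GFP82,BLS83,FP84,Sim85}. We recall its derivation from the explicit solution of the model.

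\begin{lem}\label{eigen}
For small $\varepsilon>0$ and $\theta\in\Theta_\alpha$, the operator $H$ has an orthonormal basis of real eigenfunctions $\phi_j$, $j\in\Z^d$, with distinct eigenvalues $\mu_j$, and
\begin{equation}\label{loc}
|\phi_j(x)-\delta_{jx}|\le C\varepsilon e^{-2|x-j|}.
\end{equation}
\end{lem}

\begin{proof}
Let $\hat\phi(y)=\sum_x\phi(x)e^{ix\cdot y}$ and $w(y)=2\sum_{k=1}^d\cos y_k$. Let $v(t)=\operatorname{arccot}t\in(0,\pi)$, so that $e^{2iv(t)}=\frac{t+i}{t-i}$. The function $v$ is holomorphic on $|\Im t|\le\frac12$, with $|v'|\le\frac43$ there. Since $\cot a=i\frac{e^{2ia}+1}{e^{2ia}-1}$, the equation $H\phi=E\phi$ for $\phi\in\ell^2$ and $E\in\R$ is equivalent to
\begin{equation}\label{cayley}
e^{2\pi i\theta}g(y+2\pi\alpha)=e^{2iv(E-\varepsilon w(y))}g(y),\qquad g=(E-\varepsilon w-i)\hat\phi .
\end{equation}
The mean $\bar v(E)$ of $v(E-\varepsilon w(y))$ over real $y$ is a decreasing bijection from $\R$ onto $(0,\pi)$. Define $\mu_j$ by $\bar v(\mu_j)\equiv\pi(\theta+j\cdot\alpha)\pmod\pi$. These numbers exist because $\theta\in\Theta_\alpha$, and are distinct because $\alpha\in\DC$.

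Fix $E=\mu_j$. The function $v(E-\varepsilon w)-\bar v(E)$ has mean zero and is at most $C\varepsilon$ in modulus on $|\Im y|\le3$. Dividing its Fourier coefficients by $e^{2\pi ix\cdot\alpha}-1$, we obtain a periodic $f$ with
\[
f(y+2\pi\alpha)-f(y)=v(E-\varepsilon w(y))-\bar v(E),\qquad |f|\le C\varepsilon\ \text{ on }|\Im y|\le2 .
\]
Then $g=(E-i)e^{ij\cdot y+2if(y)}$ solves \eqref{cayley}, and on $|\Im y|\le 2$,
\[
e^{-ij\cdot y}\hat\phi(y)=\frac{E-i}{E-i-\varepsilon w(y)}\,e^{2if(y)}=1+O(\varepsilon)
\]
uniformly in $E$. This gives an eigenfunction satisfying \eqref{loc}. By Schur's test, the matrix with these columns is within $C\varepsilon<1$ of the identity, so they are complete and every eigenvalue is simple. Normalizing by $\|\phi_j\|=1$ and $\phi_j(j)>0$ multiplies $\phi_j$ by $1+O(\varepsilon)$, and makes it real because $H$ is real.
\end{proof}

Let $U$ be the orthogonal matrix $U_{xj}=\phi_j(x)$. By \eqref{loc} and Schur's test,
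\begin{equation}\label{schur}
\|U-{\rm Id}\|\le C\varepsilon,\qquad \|\mathbf 1_XU\mathbf 1_Y\|\le Ce^{-\dist(X,Y)}\quad(X,Y\subset\Z^d).
\end{equation}
We treat $q$ and its conjugate as independent variables $\bq=(q,\tq)\in\ell^2\times\ell^2$. Let $\chi_L$ be multiplication by the indicator of $\{\langle j\rangle\le L\}$. Both $U$ and $\chi_L$ act on each component of $\bq$. Define
\[
G^0(\bq)=\frac1{p+1}\sum_{x}(q_x\tq_x)^{p+1},\qquad G(\bq)=G^0(U\bq).
\]

\begin{lem}\label{nonlin}
Let $\|\bq\|\le M$. With constants that may also depend on $M$, we have:
\begin{itemize}
\item[(1)] $|G(\bq)-G^0(\bq)|\le C\varepsilon$;
\item[(2)] if $0<L'<L$ and $\|(1-\chi_{L'})\bq\|\le r\le1$, then
\[
|G(\bq)-G(\chi_L\bq)|\le Cr\big(r^3+e^{-(L-L')/2}\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
For $\mathbf u,\mathbf v\in\ell^2\times\ell^2$,
\begin{equation}\label{pointwise}
|G^0(\mathbf u)-G^0(\mathbf v)|\le C\sum_x|\mathbf u_x-\mathbf v_x|\,(|\mathbf u_x|+|\mathbf v_x|)^{2p+1}.
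\end{equation}
Together with \eqref{schur} and the Cauchy--Schwarz inequality this gives (1). For (2), take $\mathbf u=U\bq$, $\mathbf v=U\chi_L\bq$, $L''=(L+L')/2$ and $\zeta=e^{-(L-L')/2}$. Then $\|\mathbf u-\mathbf v\|\le r$, and by \eqref{schur},
\[
\|\chi_{L''}(\mathbf u-\mathbf v)\|\le C\zeta r,\qquad \|(1-\chi_{L''})\mathbf u\|+\|(1-\chi_{L''})\mathbf v\|\le C(r+\zeta).
\]
So the sites with $\langle x\rangle\le L''$ contribute at most $C\zeta r$ to \eqref{pointwise}. The others contribute at most $Cr(r+\zeta)^3$, since $2p+1\ge3$.
\end{proof}

\section{Linear analysis: the homological equation}\label{s3}

\subsection{Notation and Cauchy estimates}
We use coordinates $(\psi,I,z,\tz)\in(\C/2\pi\Z)^b\times\C^b\times\C^m\times\C^m$, the bracket
\[
\{f,g\}=\pa_\psi f\cdot\pa_Ig-\pa_If\cdot\pa_\psi g-i(\pa_zf\cdot\pa_{\tz}g-\pa_{\tz}f\cdot\pa_zg),
\]
and the domains
\[
D(s,r)=\{|\Im\psi|<s,\ |I|<r^2,\ \|z\|<r,\ \|\tz\|<r\}.
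\]
The supremum norm on $D(s,r)$ is written $|f|_{s,r}$. The flow $\Phi^t$ of a Hamiltonian $F$ satisfies $\frac{d}{dt}f\circ\Phi^t=\{f,F\}\circ\Phi^t$. The \emph{weight} of a monomial $c\,e^{in\cdot\psi}I^\iota z^l\tz^{\tilde l}$ is $2|\iota|_1+|l|_1+|\tilde l|_1$.

A point is \emph{real} if $\psi,I$ are real and $\tz=\bar z$. The \emph{gauge action} is
\[
(\psi,I,z,\tz)\mapsto(\psi+(t,\dots,t),I,e^{-it}z,e^{it}\tz),\qquad t\in\R .
\]
A monomial is gauge invariant exactly when $\sum_kn_k=|l|_1-|\tilde l|_1$. In the variables $(q,\tq)$, the bracket, real points and gauge action are defined as for $(z,\tz)$.

Functions and maps will depend holomorphically on the coordinates and on a parameter $\xi$ in an open subset of $\C^b$, and estimates are uniform in $\xi$. Such a function is \emph{admissible} if it is gauge invariant and, for real $\xi$, real at real points. Such a map is \emph{admissible} if it preserves the bracket, commutes with the gauge action and, for real $\xi$, sends real points to real points. Flows of admissible functions are admissible, and admissibility is preserved by composition. A \emph{normal form} is an admissible function
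\[
N=e(\xi)+\Omega(\xi)\cdot I+\tz\cdot A(\xi)z .
\]
For real $\xi$, the vector $\Omega$ is real and the $m\times m$ matrix $A$ is Hermitian.

\begin{lem}\label{cauchy}
Let $f,g$ be bounded and holomorphic on $D(s,r)$, and let $0<\sigma<\min(s,1)$.
\begin{itemize}
\item[(1)] Each monomial of $f$, each part of $f$ of a fixed weight, and each Fourier term $f_ne^{in\cdot\psi}$ has norm at most $|f|_{s,r}$. Moreover $|f_ne^{in\cdot\psi}|_{s-\sigma,r}\le e^{-\sigma|n|_1}|f|_{s,r}$.
\item[(2)] On $D(s-\sigma,r/2)$, the quantities $\sigma|\pa_\psi f|$, $r^2|\pa_If|$, $r\|\pa_zf\|$ and $r\|\pa_{\tz}f\|$ are at most $2|f|_{s,r}$. Hence
\begin{equation}\label{bracket}
|\{f,g\}|_{s-\sigma,r/2}\le C\sigma^{-1}r^{-2}|f|_{s,r}|g|_{s,r},
\end{equation}
with $C$ independent of $m$. Estimate \eqref{bracket} also holds for $\ell^2$-valued $f$.
\item[(3)] A holomorphic function of $\xi$ with values in a normed space, bounded by $X$ on the complex $h$-neighborhood of a set, is $8X/h$-Lipschitz on the $h/2$-neighborhood of that set.
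\end{itemize}
\end{lem}

\begin{proof}
The terms in (1) are obtained by averaging $f$ against a character, over real translations of $\psi$ and rotations of the coordinates $I_k,z_j,\tz_j$. These preserve $D(s,r)$. The last bound in (1) follows by shifting the contour. Part (2) is Cauchy's estimate along complex lines; for $\ell^2$-valued $f$, pair with a unit vector. In (3), use Cauchy's estimate for points at distance at most $h/4$, and the bound $2X$ otherwise.
\end{proof}

\subsection{Small divisors}
In the rest of this section $\kappa>0$ is small, and
\[
\ell=|\log\kappa|,\qquad h=\kappa^{1/20},\qquad h_+=h^{5/4},\qquad K=\ell^3,\qquad m\le\ell^{d+1}.
\]
Any factor $\ell^C$ is thus dominated by any fixed negative power of $\kappa$. Let $\Pi\subset[\frac12,\frac52]^b$ be compact and let $\mcO$ be its open $h$-neighborhood in $\C^b$. Let $N$ be a normal form on $\mcO$ such that
\begin{equation}\label{twist}
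\Omega(\xi)-(\xi_1^{2p},\dots,\xi_b^{2p})\ \text{ and }\ A(\xi)\ \text{ are $c_0$-Lipschitz on }\mcO,\qquad c_0=\frac{4^{-p}}{b+2}.
\end{equation}
Nothing is assumed about the size of $\Omega$ or $A$. For $\xi\in\Pi$, let $\lambda(\xi)\in\R^m$ list the eigenvalues of $A(\xi)$ in increasing order. Define the compact set
\begin{equation}\label{good}
\Pi_+=\{\xi\in\Pi:\ |n\cdot\Omega(\xi)+l\cdot\lambda(\xi)|\ge h\ \text{ for }0<|n|\le K,\ l\in\Z^m,\ |l|_1\le2\},
\end{equation}
and let $\mcO_+$ be its open $h_+$-neighborhood in $\C^b$.

\begin{lem}\label{measure}
$\meas(\Pi\setminus\Pi_+)\le\ell^Ch$.
\end{lem}

\begin{proof}
By Weyl's inequality, each ordered eigenvalue is $c_0$-Lipschitz on $\Pi$. Fix $(n,l)$ and choose $k$ with $|n_k|=|n|$. If $\xi,\xi'\in\Pi$ differ only in the $k$-th coordinate, the values of $n\cdot\Omega+l\cdot\lambda$ at these points differ by at least
\[
\big(2p\,2^{1-2p}|n|-bc_0|n|-2c_0\big)|\xi-\xi'|\ge4^{-p}|\xi-\xi'|.
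\]
By Fubini's theorem, the pair $(n,l)$ removes measure at most $Ch$. There are at most $\ell^C$ pairs.
\end{proof}

Let $\mcV$ be the span of the gauge invariant monomials of weight at most $2$ with $0<|n|\le K$. Then $\dim\mcV\le\ell^C$, and $\mcV$ is invariant under
\[
\mcL_\xi f:=\{f,N\}=\Omega\cdot\pa_\psi f-i\,Az\cdot\pa_zf+i\,A^T\tz\cdot\pa_{\tz}f .
\]

\begin{lem}\label{homol}
For $\xi\in\mcO_+$ the operator $\mcL_\xi$ is invertible on $\mcV$, and
\[
|\mcL_\xi^{-1}f|_{s,r}\le\ell^Ch^{-1}|f|_{s,r}\qquad\text{for all }f\in\mcV\text{ and }s,r>0 .
\]
If $f(\xi)\in\mcV$ is admissible, so is $\mcL_\xi^{-1}f(\xi)$.
\end{lem}

\begin{proof}
Choose $\xi_0\in\Pi_+$ with $|\xi-\xi_0|<h_+$. For a constant unitary $W$, the substitution $(z,\tz)\mapsto(Wz,\overline W\tz)$ preserves the bracket, the space $\mcV$ and all the domains. So we may assume $A(\xi_0)=\diag\lambda(\xi_0)$. Each monomial in $\mcV$ is then an eigenvector of $\mcL_{\xi_0}$ with eigenvalue $i(n\cdot\Omega+(\tilde l-l)\cdot\lambda)(\xi_0)$, of modulus at least $h$. By Lemma \ref{cauchy}(1), $\mcL_{\xi_0}^{-1}$ has norm at most $h^{-1}\dim\mcV$.

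For a monomial $f\in\mcV$, the formula for $\mcL_\xi$ and \eqref{twist} give
\[
|(\mcL_\xi-\mcL_{\xi_0})f|_{s,r}\le C\big(K|\Omega(\xi)-\Omega(\xi_0)|+\|A(\xi)-A(\xi_0)\|\big)|f|_{s,r}\le CKh_+|f|_{s,r}.
\]
Hence $\mcL_{\xi_0}^{-1}(\mcL_\xi-\mcL_{\xi_0})$ has norm at most $\ell^Ch_+/h=\ell^Ch^{1/4}\le\frac12$, and a Neumann series gives the bound.

The inverse is holomorphic in $\xi$. For real $\xi$, the operator $\mcL_\xi$ maps the real elements of $\mcV$ injectively into themselves, hence onto themselves. This proves admissibility.
\end{proof}

\section{Nonlinear analysis: Proof of Theorem \ref{main}}\label{s4}

\subsection{Finite-dimensional truncations}
Put $u=Uq$ and use $\delta t$ as the time variable. Since $\pa_{\tq_j}G(q,\bar q)=\sum_x\phi_j(x)|u(x)|^{2p}u(x)$, equation \eqref{NLS} becomes
\begin{equation}\label{qeq}
i\dot q_j=\delta^{-1}\mu_jq_j+\pa_{\tq_j}G(q,\bar q),\qquad j\in\Z^d .
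\end{equation}
Let $\kappa_0=C_0\sqrt\varepsilon$, $r_0=\varepsilon^{1/4}$ and $s_0=2$, with $C_0\ge1$ fixed in \eqref{P0} below. For $\nu\ge0$ set
\begin{gather*}
\ell_\nu=|\log\kappa_\nu|,\qquad h_\nu=\kappa_\nu^{1/20},\qquad L_\nu=50\ell_\nu,\\
\kappa_{\nu+1}=\kappa_\nu^{5/4},\qquad r_{\nu+1}=\kappa_\nu^{1/3}r_\nu,\qquad s_{\nu+1}=s_\nu-2/\ell_\nu .
\end{gather*}
For small $\varepsilon$ we have $s_\nu>\frac32$, and induction gives $\kappa_\nu^{4/3}\le r_\nu\le\kappa_\nu^{1/2}$. Thus
\begin{equation}\label{radii}
\kappa_\nu^{5/3}\le r_{\nu+1}\le\kappa_\nu^{5/6}.
\end{equation}
The set $\La_\nu=\{j:\langle j\rangle\le L_\nu\}$ has at most $\ell_\nu^{d+1}$ points. For $\bq$ supported in $\La_\nu$, define
\[
\mcH_\nu(\bq)=\sum_{j\in\La_\nu}\delta^{-1}\mu_jq_j\tq_j+G(\bq).
\]
At step $\nu$ the variables $z_j,\tz_j$ are indexed by $\La_\nu\setminus\{\beta_1,\dots,\beta_b\}$.

Let $\Pi_0=[\frac12,\frac52]^b$. For $\xi$ within distance $\frac1{100}$ of $\Pi_0$, define $Q_0$ on $D(2,\frac14)$ by
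\[
q_{\beta_k}=\sqrt{\xi_k^2+I_k}\,e^{-i\psi_k},\qquad \tq_{\beta_k}=\sqrt{\xi_k^2+I_k}\,e^{i\psi_k},\qquad (q_j,\tq_j)=(z_j,\tz_j)\ \text{ for the other }j\in\La_0 .
\]
This map is admissible and bounded by some $M_0=M_0(b)$. We shall use Lemma \ref{nonlin} with $M=M_0+1$. Since
\[
G^0\circ Q_0=\frac1{p+1}\Big(\sum_k(\xi_k^2+I_k)^{p+1}+\sum_j(z_j\tz_j)^{p+1}\Big),
\]
we have $\mcH_0\circ Q_0=N_0+P_0$, where $N_0$ is a normal form with
\[
\Omega_{0,k}=\delta^{-1}\mu_{\beta_k}+\xi_k^{2p},\qquad A_0=\diag(\delta^{-1}\mu_j),
\]
and $P_0$ is the sum of $(G-G^0)\circ Q_0$ and the terms of $G^0\circ Q_0$ of weight at least $4$. Let $J_0$ be the part of $P_0$ of weight at most $2$. Lemmas \ref{nonlin}(1) and \ref{cauchy}(1) give
\begin{equation}\label{P0}
|P_0|_{s_0,r_0}\le C(\varepsilon+r_0^4)\le C_0\varepsilon=\kappa_0r_0^2,\qquad |J_0|_{s_0,1/4}\le C\varepsilon .
\end{equation}

\subsection{The inductive hypothesis and its proof}

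\begin{thm}\label{induct}
For small $\varepsilon$ there are compact sets $\Pi_0\supset\Pi_1\supset\cdots$, with open $h_\nu$-neighborhoods $\mcO_\nu\subset\C^b$, and admissible maps $Q_\nu:D(s_\nu,r_\nu)\to\C^{\La_\nu}\times\C^{\La_\nu}$, defined for $\xi\in\mcO_\nu$, with the following properties.
\begin{itemize}
\item[\bf Hi.] $\|Q_\nu\|\le M_0+2\sum_{1\le\nu'\le\nu}r_{\nu'}\le M_0+1$. For $j\in\La_\nu$ with $\langle j\rangle>\frac45L_\nu$, the $j$-th component of $Q_\nu$ is $(z_j,\tz_j)$.
\item[\bf Hii.] $\mcH_\nu\circ Q_\nu=N_\nu+P_\nu$, where $N_\nu$ is a normal form and $|P_\nu|_{s_\nu,r_\nu}\le\kappa_\nu r_\nu^2$.
\item[\bf Hiii.] $\Omega_\nu-\Omega_0$ and $A_\nu$ are Lipschitz on $\mcO_\nu$ with constant $8\sum_{\nu'<\nu}\kappa_{\nu'}/h_{\nu'}\le c_0$.
\end{itemize}
Moreover, put $\bq_\nu(\psi)=Q_\nu(\psi,0,0,0)$, extended by zero outside $\La_\nu$. Then $\bq_{\nu+1}-\bq_\nu$ is supported in $\La_\nu$, and for $\xi\in\mcO_{\nu+1}$ and $|\Im\psi|\le1$,
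\begin{equation}\label{incr}
\meas(\Pi_\nu\setminus\Pi_{\nu+1})\le\ell_\nu^Ch_\nu,\qquad|\Omega_{\nu+1}-\Omega_\nu|\le\kappa_\nu,\qquad \|\bq_{\nu+1}-\bq_\nu\|\le\ell_\nu^C\kappa_{\max(\nu,1)}^{19/20}.
\end{equation}
\end{thm}

\begin{proof}
We have just verified {\bf Hi}--{\bf Hiii} for $\nu=0$. Assume them for some $\nu$. Drop the index $\nu$, write $+$ for $\nu+1$, and put $\sigma=1/\ell$. The function $P=\mcH\circ Q-N$ is admissible, and \eqref{twist} holds by {\bf Hiii}. Define $\Pi_+$ by \eqref{good}. Lemma \ref{measure} gives the first bound in \eqref{incr}.\smallskip

\textbf{Step 1. The change of variables.}
Let $J$ be the part of $P$ of weight at most $2$, let $R$ be the part of $J$ with $|n|\le K$, and let $\hat N$ be the part of $J$ with $n=0$. All three are admissible. The gauge invariant monomials with $n=0$ and weight at most $2$ are $1$, $I_k$ and $\tz_jz_{j'}$. So $\hat N$ is a normal form, and Lemma \ref{cauchy}(1) gives
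\begin{equation}\label{Nhat}
\hat N=\hat e+\hat\Omega\cdot I+\tz\cdot\hat Az,\qquad |\hat\Omega|\le\kappa,\qquad\|\hat A\|\le\kappa\qquad(\xi\in\mcO).
\end{equation}
Also $R-\hat N\in\mcV$. For $\xi\in\mcO_+$ put $F=\mcL_\xi^{-1}(R-\hat N)$, so that $\{N,F\}=\hat N-R$. By Lemmas \ref{cauchy}(1) and \ref{homol}, for every $\varrho>0$,
\begin{equation}\label{F}
|R|_{s,\varrho}+|\hat N|_{s,\varrho}\le\ell^C|J|_{s,\varrho},\qquad |F|_{s,\varrho}\le\ell^Ch^{-1}|J|_{s,\varrho}.
\end{equation}
Since $|J|_{s,r}\le3\kappa r^2$, we get $|F|_{s,r}\le\ell^C\kappa^{19/20}r^2$. Recall that $r_+=\kappa^{1/3}r$. By Lemma \ref{cauchy}(2), on $D(s-\sigma,r/2)$ we have
\[
|\pa_IF|<\sigma,\qquad|\pa_\psi F|<r_+^2,\qquad\|\pa_zF\|,\ \|\pa_{\tz}F\|<r_+ .
\]
Hence the flow of $F$ gives admissible maps
\begin{equation}\label{flow}
\Phi^t:D(s_+,r_+)\to D(s-\sigma,2r_+)\subset D(s-\sigma,r/2),\qquad0\le t\le1 .
\end{equation}
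Write $\Phi=\Phi^1$. Taylor's formula in $t$ and $\{N,F\}=\hat N-R$ yield
\[
(N+P)\circ\Phi=N+\hat N+P',\qquad P'=(P-R)\circ\Phi+\int_0^1\{(1-t)\hat N+tR,F\}\circ\Phi^t\,dt .
\]
On $D(s-\sigma,2r_+)$, Lemma \ref{cauchy} and \eqref{F} give
\begin{align*}
|P-J|&\le\kappa r^2\sum_{k\ge3}(2\kappa^{1/3})^k\le16\kappa^2r^2,\\
|J-R|&\le3\kappa r^2\sum_{|n|>K}e^{-\sigma|n|_1}\le\kappa r^2\ell^Ce^{-\ell^2/2}\le\kappa^2r^2,\\
|\{(1-t)\hat N+tR,F\}|&\le\ell^C\kappa^{39/20}r^2 .
\end{align*}
Since $\frac{39}{20}-\frac23=\frac{77}{60}>\frac54$, it follows that
\begin{equation}\label{Pprime}
|P'|_{s_+,r_+}\le\ell^C\kappa^{77/60}r_+^2\le\tfrac12\kappa_+r_+^2 .
\end{equation}

\textbf{Step 2. Adding new modes.}
Introduce variables $(z_j,\tz_j)$ for $j\in\La_+\setminus\La$. On the enlarged domain $D(s_+,r_+)$, let $Q_+$ have components $Q\circ\Phi$ on $\La$ and $(z_j,\tz_j)$ on $\La_+\setminus\La$. This map is admissible, and it satisfies {\bf Hi} because $L=\frac45L_+$. We have $\mcH_+\circ Q_+=N_++P_+$ with
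\[
N_+=N+\hat N+\sum_{j\in\La_+\setminus\La}\delta^{-1}\mu_jz_j\tz_j,\qquad P_+=P'+G(Q_+)-G(\chi_LQ_+).
\]
By {\bf Hi}, each component of $Q_+$ with $\langle j\rangle>\frac45L$ is either a $(z,\tz)$-component of $\Phi$ or a new variable. So \eqref{flow} gives $\|(1-\chi_{4L/5})Q_+\|\le4r_+$. Also $e^{-L/10}=\kappa^5\le r_+^3$ by \eqref{radii}. Lemma \ref{nonlin}(2) with $L'=\frac45L$ and \eqref{radii} now give
\[
|G(Q_+)-G(\chi_LQ_+)|\le Cr_+^4\le C\kappa^{5/3}r_+^2\le\tfrac12\kappa_+r_+^2 .
\]
Together with \eqref{Pprime}, this proves {\bf Hii}.

Next, $\Omega_+=\Omega+\hat\Omega$, and $A_+$ is the direct sum of $A+\hat A$ and a matrix independent of $\xi$. The set $\mcO_+$ lies in the $h/2$-neighborhood of $\Pi$. So \eqref{Nhat} and Lemma \ref{cauchy}(3) give {\bf Hiii} and the second bound in \eqref{incr}.\smallskip

\textbf{Step 3. The displacement of the torus.}
The difference
\[
\bq_+(\psi)-\bq(\psi)=\int_0^1\{Q,F\}\circ\Phi^t(\psi,0,0,0)\,dt
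\]
is supported in $\La$. By {\bf Hi}, \eqref{bracket} and \eqref{flow}, its norm is at most $\ell^C\kappa^{19/20}$. When $\nu=0$, the map $Q_0$ is bounded on the larger domain $D(s_0,\frac14)$, and we apply \eqref{bracket} there. By \eqref{P0} and \eqref{F} with $\varrho=\frac14$, the norm is then at most $\ell_0^Ch_0^{-1}\varepsilon\le\kappa_1^{19/20}$. This proves the last bound in \eqref{incr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Pi_\infty=\bigcap_\nu\Pi_\nu$. By \eqref{incr},
\begin{equation}\label{total}
\meas(\Pi_0\setminus\Pi_\infty)\le\sum_\nu\ell_\nu^Ch_\nu\le\kappa_0^{1/21}\le4^{-b}\varepsilon^{1/50}.
\end{equation}

\textbf{Step 1. Convergence and decay.}
Fix $\xi\in\Pi_\infty$. By \eqref{incr}, $\Omega_\nu\to\Omega_\infty$ with $|\Omega_\infty-\Omega_0|\le2\kappa_0$, and $\bq_\nu=(q_\nu,\tq_\nu)$ converges in $\ell^2\times\ell^2$ to some $\bq=(q,\tq)$, uniformly on $|\Im\psi|\le1$. For real $\psi$ we have $\tq=\bar q$. Write $q_j(\psi)=\sum_n\hat q(n,j)e^{in\cdot\psi}$, and likewise for $q_\nu$.

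The increment $q_{\nu+1}-q_\nu$ is supported in $\La_\nu$, where $e^{\rho\langle j\rangle}\le\kappa_\nu^{-1/40}$. Its $n$-th Fourier coefficient has norm at most $e^{-|n|}\ell_\nu^C\kappa_{\max(\nu,1)}^{19/20}$. Since $\#\La_\nu\le\ell_\nu^{d+1}$,
\begin{equation}\label{decay}
\sum_{n,j}|\hat q(n,j)-\hat q_0(n,j)|e^{\rho(|n|+\langle j\rangle)}\le\sum_{\nu\ge0}\ell_\nu^C\kappa_{\max(\nu,1)}^{37/40}\le\kappa_1^{9/10}\le C\varepsilon^{9/16}\le\varepsilon^{5/9}.
\end{equation}
The only nonzero coefficients of $q_0$ are $\hat q_0(-e_k,\beta_k)=\xi_k$.\smallskip

\textbf{Step 2. The limit is a solution.}
As $Q_\nu$ preserves the bracket, the $q_j$-component of $\{Q_\nu,N_\nu+P_\nu\}$ equals $-i(\pa_{\tq_j}\mcH_\nu)\circ Q_\nu$. At the point $(\psi,0,0,0)$ we have $\{Q_\nu,N_\nu\}=\Omega_\nu\cdot\pa_\psi\bq_\nu$, while $\|\{Q_\nu,P_\nu\}\|\le C\ell_\nu\kappa_\nu$ by \eqref{bracket}. Therefore, for real $\psi$ and $j\in\La_\nu$,
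\[
\big|i\,\Omega_\nu\cdot\pa_\psi q_{\nu,j}-\delta^{-1}\mu_jq_{\nu,j}-\pa_{\tq_j}G(\bq_\nu)\big|\le C\ell_\nu\kappa_\nu .
\]
Let $\nu\to\infty$ with $j$ fixed. We find that $t\mapsto q(\psi^*+\Omega_\infty t)$ solves \eqref{qeq} for every $\psi^*\in\R^b$. The time derivative and the nonlinear term in \eqref{qeq} lie in $\ell^2$, hence so does $(\mu_jq_j)_j$. Thus
\begin{equation}\label{sol}
u(t)=Uq(\psi^*+\omega t),\qquad\omega=\delta\Omega_\infty,
\end{equation}
belongs to the domain of $H$ and solves \eqref{NLS}. Its coefficients are $\hat u(n,j)=\hat q(n,j)e^{in\cdot\psi^*}$.\smallskip

\textbf{Step 3. Prescribing the amplitudes.}
For $\xi\in\Pi_\infty$, put $c_k(\xi)=\hat q(-e_k,\beta_k)$ and $g_k(\xi)=|c_k(\xi)|-\xi_k$. By \eqref{decay}, $|g|\le\varepsilon^{5/9}$. By \eqref{incr} and Lemma \ref{cauchy}(3), the function $c_k(\xi)-\xi_k$ is Lipschitz on $\Pi_\infty$ with constant
\[
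\sum_\nu\ell_\nu^C\kappa_\nu^{19/20}/h_{\nu+1}\le1 .
\]
So each $g_k$ is $3$-Lipschitz. Extend it to $\Pi_0$ by the formula $\inf_{\xi'\in\Pi_\infty}(g_k(\xi')+3|\xi-\xi'|)$, and truncate the values to $[-\frac12,\frac12]$. The extension is still $3$-Lipschitz. Define the compact set
\[
\mcR=[1,2]^b\cap({\rm id}+g)(\Pi_\infty).
\]
For each $\ba\in[1,2]^b$, the map $\xi\mapsto\ba-g(\xi)$ sends the cube $\Pi_0$ into itself, so it has a fixed point by Brouwer's theorem. Hence
\[
[1,2]^b\setminus\mcR\subset({\rm id}+g)(\Pi_0\setminus\Pi_\infty).
\]
Since ${\rm id}+g$ is $4$-Lipschitz in the maximum norm, \eqref{total} gives $\meas([1,2]^b\setminus\mcR)\le\varepsilon^{1/50}$.

Finally, let $\ba\in\mcR$. Choose $\xi\in\Pi_\infty$ with $|c_k(\xi)|=a_k$ for all $k$, and take $\psi^*_k=\arg c_k(\xi)$ in \eqref{sol}. Then $\hat u(-e_k,\beta_k)=a_k$, and \eqref{decay} is the required bound on the other coefficients. Moreover,
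\[
|\omega_k-\mu_{\beta_k}-\delta a_k^{2p}|\le|\delta|\big(2\kappa_0+|\xi_k^{2p}-a_k^{2p}|\big)\le C|\delta|\sqrt\varepsilon .\qedhere
\]
\end{proof}

\begin{rmk}
The components of $\omega$ are rationally independent. Indeed, for $n\neq0$ and large $\nu$, \eqref{good} and \eqref{incr} give $|n\cdot\Omega_\infty|\ge h_\nu-2b|n|\kappa_\nu>0$.
\end{rmk}

\end{document}
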